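\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\wh}{\widehat}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The handlebody groups are asynchronously combable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The handlebody group $\HH_g$ is the mapping class group of a three-dimensional
handlebody of genus $g$. For $g\geq 3$ it has exponential Dehn function, so
that, unlike the mapping class group of a surface, it is not automatic.
We prove that $\HH_g$ is asynchronously combable for every $g\geq 2$, also in
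the presence of marked points. The combing has exponential length, which is
optimal for $\HH_g$ when $g\geq 3$. It follows that the filling length and
isodiametric functions of the handlebody groups are linear. The proof rests on
a surgery rule for meridians which is defined in the planar cover of the
boundary surface.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}

\subsection{Statements and results}

The handlebody group $\HH_g$ consists of the isotopy classes of
orientation-preserving homeomorphisms of a handlebody of genus $g$. It appears
in three-dimensional topology as the ambiguity in the gluing map of a Heegaard
splitting. Suzuki (\cite{Su}) found a finite set of generators, McCullough
(\cite{McC}) established its higher finiteness properties, and Wajnryb
(\cite{Wa}) gave an explicit presentation. The surveys \cite{He1,AHHW} describe
what is known about its geometry.

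\vspace{0.2cm}\noindent
The group $\HH_g$ surjects onto ${\rm Out}(F_g)$ and embeds in the mapping
class group of the boundary surface. Mosher (\cite{Mo}) proved that the latter
is automatic. In particular its elements have normal forms such that the normal
forms of neighbouring elements stay uniformly close. This structure does not
restrict to $\HH_g$, which is exponentially distorted by a theorem of
Hamenst\"adt and Hensel (\cite{HH1}).

\vspace{0.2cm}\noindent
The same authors proved that $\HH_2$ is biautomatic, while the Dehn function of
$\HH_g$ is exponential for $g\geq 3$ (\cite{HH2,HH3}). From genus three on,
$\HH_g$ is therefore not automatic, not CAT(0) and not hierarchically
hyperbolic. To our knowledge it has remained open, in every genus $g\geq 3$,
whether $\HH_g$ has any combing with the fellow traveler property. We answer
this question. Let $\HH_{g,n}$ be the handlebody group with $n$ marked points
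on the boundary.

\begin{theorem}\label{main}
For all $g\geq 2$ and $n\geq 0$ the group $\HH_{g,n}$ has an asynchronously
bounded combing whose length function is at most exponential.
\end{theorem}

\noindent
The bound on the length cannot be improved for $\HH_g$, $g\geq 3$ (Remark
\ref{sharp}). The best bounds that we know of in the literature for the filling
length and the isodiametric function of these groups are the exponential ones
implied by \cite{HH2}. We obtain linear bounds.

\begin{corollary}\label{fill}
Given a finite presentation of $\HH_{g,n}$, there is a constant $C$ such that
every word of length $m$ representing the identity can be reduced to the empty
word by at most $C^m$ elementary moves, through words of length at most $Cm$.
In particular $\HH_{g,n}$ has linear filling length and satisfies a linear
isodiametric inequality.
\end{corollary}

\noindent
There is also a version in all dimensions. Let $B_\rho$ be the ball of radius
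$\rho$ about the identity in a word metric. The Rips complex $P_R(B_\rho)$ has
as simplices the subsets of $B_\rho$ of diameter at most $R$.

\begin{corollary}\label{rips}
There is a constant $C$ such that, in the group $\HH_{g,n}$, the inclusion
$P_R(B_\rho)\to P_{CR}(B_{C\rho})$ is null-homotopic for all $R,\rho\geq 1$.
\end{corollary}

\noindent
Several known ideas enter the proof. As in the work of Hatcher (\cite{Ha}) and
Mosher (\cite{Mo}), we travel along a fixed system of arcs and deal with the
intersection points in the order in which they are met. Meridians are
simplified by the classical surgery along returning arcs (see
\cite{Ma,McC}). Such surgeries were applied to the geometry of $\HH_g$ in
\cite{HH1,HH2,He2}, and their analogue for spheres to that of ${\rm Out}(F_g)$
in \cite{HV}. Finally, we represent group elements by filling graphs which
contain a cut system. These are a variant of the racks of \cite{HH1,HH2}.

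\vspace{0.2cm}\noindent
Two difficulties have to be overcome. First, a cut system has infinite
stabilizer, so a sequence of surgeries does not determine a path in the group.
One can carry a filling graph along, one surgery at a time, but the errors made
at the successive steps may add up. We build the graph afresh at each time, out
of pieces of the current meridians, of the fixed arcs and of the initial
curves. Second, the graphs built for neighbouring elements must cross a bounded
number of times. For this we perform a surgery exactly when an arc returns to a
meridian in the planar cover of the boundary, we keep both resulting curves,
and we never pull them tight. The required bound is then Proposition
\ref{key}.

\subsection{Definition of the handlebody groups}

Let $V$ be an oriented handlebody of genus $g\geq 2$, and let $S$ be its
boundary with $n\geq 0$ points removed.

\begin{definition}
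The group $\HH=\HH_{g,n}$ is the subgroup of the mapping class group $\Mod(S)$
formed by the classes which extend over $V$. A {\em meridian} is a simple closed
curve in $S$ which is null-homotopic in $V$. It is allowed to be inessential in
$S$. A {\em cut system} is a union of $g$ disjoint meridians with connected
complement.
\end{definition}

\noindent
We use the following standard facts (see \cite{He1}). The curves of a cut
system bound disjoint discs which cut $V$ into a ball. A mapping class belongs
to $\HH$ if and only if it takes some cut system to a cut system. The group
$\HH$ is finitely generated, by \cite{Su} and the Birman exact sequence. For
general facts on curves and geodesics we refer to \cite{FM}.

\vspace{0.2cm}\noindent
The universal cover of $V$ is a thickened tree. It restricts to a connected
regular cover $\wh S\to S$, and $\wh S$ is planar. {\em All lifts in this paper
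are lifts to $\wh S$.} A lift of a meridian is a simple closed curve which
projects homeomorphically and separates $\wh S$.

\begin{lemma}\label{sheet}
Let $\beta$ and $\gamma$ be arcs or simple closed curves in $S$ which are both
disjoint from the same cut system. Then there are lifts $\wh\beta$ and
$\wh\gamma$ such that $|\beta\cap\gamma|=|\wh\beta\cap\wh\gamma|$.
\end{lemma}
\begin{proof}
The complement of a cut system is connected, and its loops are null-homotopic
in $V$. So it lifts homeomorphically. Take the lifts of $\beta$ and $\gamma$
which lie in one such sheet.
\end{proof}

\subsection{Preliminaries on combings}

Our references are \cite{Br,ECHLPT}. Fix a finite symmetric generating set of a
group $G$, and write $|h|$ for the word length and $d(h,h')=|h^{-1}h'|$.
A {\em combing} assigns to each $h\in G$ an edge path $\sigma_h$ from $1$ to $h$
in the Cayley graph, which we extend by letting it rest at $h$. Its {\em length
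function} $L(m)$ is the maximal length of $\sigma_h$ for $|h|\leq m$.

\begin{definition}
A combing is {\em asynchronously bounded} if there is a constant $K$ such that,
whenever $d(h,h')=1$, one can find continuous nondecreasing surjections
$\varphi,\varphi'$ of $[0,\infty)$ onto itself with
\[ d\big(\sigma_h(\varphi(t)),\sigma_{h'}(\varphi'(t))\big)\leq K
\quad\mbox{for all } t. \]
A group which has such a combing is {\em asynchronously combable}.
\end{definition}

\noindent
Suppose that $G$ is finitely presented. An {\em elementary move} on a word
inserts or deletes a defining relator, the inverse of one, or a subword
$ss^{-1}$. The {\em filling length} of a word representing $1$ is the least
$\ell$ such that the word can be reduced to the empty word by elementary moves,
through words of length at most $\ell$. Up to a multiplicative constant it
bounds the least diameter of a van Kampen diagram for the word, which is the
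quantity measured by the isodiametric function (see \cite{Ri}).

\section{Combing the meridians}

\subsection{The base graph}

A finite connected graph embedded in $S$ {\em fills} if each complementary
region is a disc or a once-punctured disc. Fix a cut system $A$ and a point on
each of its curves. Add arcs with endpoints at these $g$ points so as to obtain
a filling graph $X$. Thus $X$ has $g$ vertices, and each curve of $A$ is a single
edge of $X$.

\vspace{0.2cm}\noindent
Fix a complete hyperbolic metric of finite area on $S$, and take the edges of
$X$ to be piecewise geodesic. There are countably many simple closed geodesics.
After a small generic displacement of the vertices and corners of $X$ we may
therefore assume that none of them lies on a simple closed geodesic, and that
no crossing point of two simple closed geodesics lies on $X$. Every simple
closed geodesic is then transverse to $X$.

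\vspace{0.2cm}\noindent
Order the edges $e_1,\ldots,e_r$ of $X$ and parametrize $e_j$ by the time
interval $[j-1,j]$. We write $\alpha(t)$ for the point with parameter $t$; the
ambiguity at integer times will play no role. For $0\leq t\leq r$, the {\em
strands} at time $t$ are the paths $\alpha|_{[j-1,\min(j,t)]}$ with $j-1<t$.
Their union is denoted by $X_t$. So $X_0$ is empty and $X_r=X$.

\subsection{Surgery at the first return}

Throughout this section $\Delta$ is a finite union of disjoint geodesic
meridians, and $\Lambda$ is a finite union of simple closed geodesics none of
which is a meridian. We will modify $\Delta$ and leave $\Lambda$ untouched.

\vspace{0.2cm}\noindent
For each $j$ choose a closed interval $I_j\subset(j-1,j)$ whose interior
contains all the times at which $e_j$ meets $\Delta\cup\Lambda$. Thicken
$\alpha(I_j)$ to a rectangle $I_j\times[-1,1]\subset S$, with
$(z,0)=\alpha(z)$. We choose the rectangles so that they are disjoint, meet $X$
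only at height $0$, and meet $\Delta\cup\Lambda$ in disjoint {\em verticals}
$\{z\}\times[-1,1]$. Put
\[ \eps(y)=1-y/r. \]
What matters is that $\eps$ is strictly decreasing.

\vspace{0.2cm}\noindent
We construct curve systems $\Delta_t$, for $0\leq t\leq r$, starting from
$\Delta_0=\Delta$. They change only at the finitely many times $y$ with
$\alpha(y)\in\Delta$, and they have the following properties.
\begin{itemize}
\item[(A)] $\Delta_t$ is a disjoint union of meridians, and agrees with $\Delta$
outside the rectangles. Inside the rectangles it consists of some of the
verticals of $\Delta$, among them all those with $z>t$, and of {\em caps}
\[ \big(\{x,y\}\times[\eps(y),1]\big)\cup\big([x,y]\times\{\eps(y)\}\big),
\qquad x<y\leq t, \]
together with their mirror images at negative heights. The vertical parts of
the caps lie in $\Delta$.
\item[(B)] A lift of a strand at time $t$ meets a lift of a component of
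$\Delta_t$ at most once.
\end{itemize}

\noindent
Let $\alpha(y)\in\Delta$, and suppose that $\Delta_t$ has been constructed for
$t<y$. Denote by $\Delta_{y^-}$ its value just before $y$. By (A) the point
$\alpha(y)$ lies on a component $c$ of $\Delta_{y^-}$. Choose a lift
$\wh\alpha$ of the edge containing $\alpha(y)$, and let $\wh c$ be the lift of
$c$ through $\wh\alpha(y)$. Since the cover is regular, nothing below depends on
the choice of $\wh\alpha$.

\vspace{0.2cm}\noindent
If $\wh\alpha$ does not meet $\wh c$ before time $y$, we set
$\Delta_y=\Delta_{y^-}$, and (A) and (B) continue to hold. Otherwise, by (B),
there is exactly one time $x<y$ with $\wh\alpha(x)\in\wh c$. We then call the
pair $(x,y)$ a {\em return}.

\begin{lemma}\label{inner}
If $(x,y)$ is a return, then $\alpha(z)\notin\Delta_{y^-}$ for $x<z<y$.
\end{lemma}
\begin{proof}
Suppose that $\wh\alpha(z)$ lies on a lift $\wh b$ of a component of
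$\Delta_{y^-}$. By (B) we have $\wh b\neq\wh c$, so these two curves are
disjoint. The curve $\wh b$ separates $\wh S$, and $\wh\alpha(x)$ and
$\wh\alpha(y)$ are on the same side of it because they lie on $\wh c$. Hence
$\wh\alpha$ crosses $\wh b$ at least twice between the times $x$ and $y$. This
contradicts (B).
\end{proof}

\begin{definition}
If $(x,y)$ is a return, then $\Delta_y$ is obtained from $\Delta_{y^-}$ by
replacing the two vertical sides of the box $[x,y]\times[-\eps(y),\eps(y)]$ by
its two horizontal sides. The latter are the {\em horizontals} of the return.
\end{definition}

\begin{lemma}\label{split}
This surgery replaces $c$ by two meridians $c'$ and $c''$, each consisting of a
subarc of $c$ and one horizontal. Properties {\rm (A)} and {\rm (B)} hold at time
$y$.
\end{lemma}
\begin{proof}
The earlier caps lie at heights of absolute value greater than $\eps(y)$. By
Lemma \ref{inner}, no whole vertical of $\Delta_{y^-}$ lies between $x$ and $y$.
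So the box meets $\Delta_{y^-}$ only in its vertical sides, and $\Delta_y$ is
embedded.

Since $\wh c$ separates, it crosses $\wh\alpha$ in opposite directions at $x$
and at $y$. Removing the two vertical sides from $c$ therefore leaves one arc
joining the two upper corners of the box and one arc joining the two lower
corners. Each is closed up by a horizontal. The same description applies to
$\wh c$ and the lifted box, because $\wh c$ projects homeomorphically onto $c$.
Thus $c'$ and $c''$ lift to closed curves and are meridians. This proves (A).

Every lift of $c$ splits in this way into a lift of $c'$ and a lift of $c''$,
and the horizontals do not meet $X$. So the intersection points of a new lifted
curve with a lifted strand all lie on one old lifted curve. The crossing at time
$y$ has disappeared, and (B) follows.
\end{proof}

\noindent
This completes the construction. Inessential and parallel components are kept,
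and bigons are not removed. Up to an isotopy of $S$ which fixes $X$ and
preserves each curve of $\Lambda$, the result does not depend on the choice of
the rectangles.

\vspace{0.2cm}\noindent
Lifted curves split and never merge. Hence, for $t\leq t'$, every lift of a
component of $\Delta_{t'}$ has a unique {\em ancestor} among the lifts of the
components of $\Delta_t$.

\begin{lemma}\label{natural}
Let $\Sigma$ be a union of components of $\Delta$. Then
$\Sigma_t\subset\Delta_t$ for all $t$, provided that the same rectangles are
used. If $\Sigma$ is a cut system, then every $\Sigma_t$ contains a cut system.
\end{lemma}
\begin{proof}
Whether there is a return at time $y$, and the surgery which results, depend only
on the component through $\alpha(y)$. The first claim follows by induction.

In $H_1(\partial V;\Z/2)$ we have $[c]=[c']+[c'']$. If $\Sigma$ is a cut
system, the components of $\Sigma_t$ therefore span a subspace of dimension at
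least $g$. Any $g$ of them with independent classes have connected complement.
\end{proof}

\subsection{Arcs which avoid the strands}

A curve of $\Lambda$ may cross a component of $\Delta_t$ very many times, because
horizontals accumulate along $X_t$. In the cover, however, we have a bound which
does not depend on the number of surgeries.

\begin{proposition}\label{key}
Let $\beta$ be an open arc contained in a curve of $\Lambda$ and disjoint from
$X_t$. Then a lift of $\beta$ meets a lift of a component of $\Delta_t$ in at
most $|\Delta\cap\Lambda|+2$ points.
\end{proposition}
\begin{proof}
A point of $\beta\cap\Delta_t$ outside the rectangles belongs to
$\Delta\cap\Lambda$. A point inside a rectangle lies on a horizontal, and hence
on a half-vertical $\{z\}\times(0,1]$ or $\{z\}\times[-1,0)$ of $\Lambda$ with
$z<t$. The point $\alpha(z)$ belongs to $X_t$, so it is not on $\beta$. Thus
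every component of the intersection of $\beta$ with such a half-vertical
contains an end of $\beta$, and there are at most two such components in all.
It is therefore enough to prove that two horizontals crossing the same lifted
half-vertical lie on different lifts of components of $\Delta_t$.

Let the half-vertical be based at $\wh\alpha(z)$, and let the horizontals come
from the returns $(x_1,y_1)$ and $(x_2,y_2)$, where $y_1<y_2$. Then $x_1\neq x_2$
and $x_1,x_2<z<y_1$. Just before time $y_1$ the crossings at $x_1$ and $x_2$ are
both still present. By (B), the points $\wh\alpha(x_1)$ and $\wh\alpha(x_2)$ lie
at that moment on distinct lifted curves $\wh c_1$ and $\wh c_2$.

The horizontals along $\wh\alpha([x_i,y_i])$ are created when the lifted curve
through $\wh\alpha(x_i)$ splits, and they are never altered afterwards. So a
lifted curve which contains one of them at time $t$ has $\wh c_i$ as its
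ancestor. As $\wh c_1\neq\wh c_2$, the two horizontals lie on different lifted
curves.
\end{proof}

\subsection{The end of the surgery process}

\begin{lemma}\label{end}
The system $\Delta_r$ is disjoint from $A$, and each of its components meets each
edge of $X$ at most once.
\end{lemma}
\begin{proof}
A curve of $A$ is a single edge of $X$, and its lifts are closed. Such a lift
crosses a lifted component of $\Delta_r$ an even number of times, and at most
once by (B). So $\Delta_r$ misses $A$. The interior of any other edge also
misses $A$, and the second claim follows from (B) and Lemma \ref{sheet}.
\end{proof}

\noindent
Call two geodesic cut systems {\em compatible} if no curve of one crosses a curve
of the other; common curves are allowed. We recover a classical fact.

\begin{corollary}\label{chain}
Any two geodesic cut systems are joined by a finite sequence of geodesic cut
systems in which consecutive terms are compatible.
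\end{corollary}
\begin{proof}
Given $\Sigma$, choose a cut system in each of the successive values of
$\Sigma_t$, and finish with $A$. Consecutive terms can be made disjoint by an
isotopy, by Lemmas \ref{split} and \ref{end}. Their geodesic representatives
join $\Sigma$ to the geodesic representative of $A$.
\end{proof}

\section{Combing the handlebody group}

We fix a word metric $d$ on $\HH$. All constants below may depend on it, on the
hyperbolic surface $S$ and on the graph $X$.

\subsection{Frames}

\begin{definition}
A {\em frame} is a filling graph in $S$ which contains a cut system. Its {\em
size} is the least number of edges in a graph structure on it.
\end{definition}

\noindent
For instance, $X$ is a frame. A filling graph is determined up to
orientation-preserving homeomorphism of $S$ by its ribbon structure and its set
of punctured faces. So there are finitely many $\Mod(S)$-orbits of pairs formed
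by a frame of size at most $N$ and a cut system in it. A mapping class which
takes one such pair to another lies in $\HH$. Hence there are finitely many
$\HH$-orbits of isotopy classes of frames of size at most $N$. Their stabilizers
are finite, by the Alexander method.

\vspace{0.2cm}\noindent
Choose a representative of each $\HH$-orbit. For every isotopy class of frames
$Z$, choose an element $\pi(Z)\in\HH$ which takes the representative of its orbit
to $Z$.

\begin{lemma}\label{union}
For every $N$ there is a constant $D$ with the following property. If $Z$ and
$Z'$ are frames and $Z\cup Z'$ is a graph with at most $N$ edges, then
$d(\pi(Z),\pi(Z'))\leq D$.
\end{lemma}
\begin{proof}
Two filling graphs meet, so $W=Z\cup Z'$ is connected and is a frame. Put
$k=\pi(W)$. Then $k^{-1}W$ is one of finitely many representatives, and each of
these contains finitely many frames up to isotopy. So $k^{-1}Z$ belongs to a
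finite set which depends only on $N$. The element $k^{-1}\pi(Z)$ takes the
representative of the orbit of $k^{-1}Z$ to $k^{-1}Z$. As stabilizers are finite,
it also belongs to a finite set. This bounds $d(k,\pi(Z))$, and the same argument
bounds $d(k,\pi(Z'))$.
\end{proof}

\subsection{The frames associated to a marking}

The {\em complexity} of a finite union of simple closed geodesics is the number
of curves plus the sum of their pairwise intersection numbers.

\begin{definition}
A {\em marking} is a pair $\mu=(\Sigma,\Omega)$, where $\Sigma$ is a geodesic cut
system and $\Omega$ is a finite union of simple closed geodesics which fills $S$
and none of whose curves is a meridian. Its complexity is that of
$\Sigma\cup\Omega$. Its set $E(\mu)$ of {\em critical times} consists of
$0,1,\ldots,r$ and the times at which $X$ meets $\Sigma\cup\Omega$.
\end{definition}

\noindent
Markings exist. Indeed, take a finite filling family of nonseparating curves, a
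curve $a$ of $A$, and a simple closed curve $b$ which has nonzero algebraic
intersection with $a$ and with each curve of the family. After applying a high
power of the Dehn twist about $b$, every curve of the family has nonzero
algebraic intersection with $a$, and so is not a meridian. The group $\HH$ acts
on markings, by taking geodesic representatives, and preserves complexity.

\vspace{0.2cm}\noindent
Let $\mu=(\Sigma,\Omega)$ be a marking and $t\in[0,r]$. Apply the previous
section to $\Delta=\Sigma$ and $\Lambda=\Omega$, and choose a cut system
$C\subset\Sigma_t$, using Lemma \ref{natural}. Then
\[ \Theta=C\cup X_t\cup\Omega \]
is a finite graph, whose vertices are the crossing points and the endpoints of
the strands. Its number of edges is not bounded in terms of the complexity of
$\mu$.

\begin{definition}
An {\em elementary arc} is an edge path in $\Theta$ of one of the following
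types, where the two endpoints are allowed to coincide:
\begin{itemize}
\item[{\rm I.}] a subarc of a curve of $C$;
\item[{\rm II.}] a subarc of a strand, with interior disjoint from $C$;
\item[{\rm III.}] a subarc of a curve of $\Omega$, with interior disjoint from
$C\cup X_t$.
\end{itemize}
An {\em $M$-frame of $\mu$ at time $t$} is a frame which, for some choice of $C$,
contains $C$ and is a union of at most $M$ elementary arcs.
\end{definition}

\begin{lemma}\label{exist}
For every $N$ there is $M$ such that every marking of complexity at most $N$ has
an $M$-frame at every time $t$.
\end{lemma}
\begin{proof}
Let $\Theta'$ be the component of $\Theta$ which contains $\Omega$. It contains
$C$, because $\Omega$ fills. Let $Q$ consist of one vertex on each curve of $C$,
one vertex on each curve of $\Omega$, and the vertices of $X$ which lie in
$\Theta'$. It has at most $q=2g+N$ elements.

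Every vertex of $\Theta'$ is joined to $Q$ by at most three elementary arcs.
From a vertex on $\Omega$, follow its curve until $Q$ or $C\cup X_t$ is reached.
From a vertex on a strand, go backwards until $Q$ or $C$ is reached. From a
vertex on $C$, follow its curve to $Q$.

Measure the distance between two vertices of $\Theta'$ by the least number of
elementary arcs needed to join them. This is finite, since every edge is an
elementary arc. The vertices are covered by at most $q$ balls of radius $3$, and
a shortest chain has at most $7$ vertices in each ball. So the diameter is less
than $7q$.

Fix a vertex $o$, and join it to each vertex $v$ by a path $\gamma_v$ made of at
most $7q$ elementary arcs. The loops $\gamma_u\,e\,\gamma_v^{-1}$, where $e$ is an
edge from $u$ to $v$, generate $\pi_1(\Theta',o)$. This group surjects onto
$\pi_1(S,o)$, since $\Omega$ fills. Choose among these loops a basis of
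$H_1(S;\Z/2)$. Let $Z$ be the union of the chosen loops, of $C$, and of one path
$\gamma_v$ to each curve of $C$. Then $Z$ is connected, and is a union of at most
$M=(2g+n)(14q+1)+g(7q+1)$ elementary arcs.

It remains to see that $Z$ fills. As $Z$ is connected, a component of
$\partial V-Z$ which is not a disc would contain a nonseparating curve of
$\partial V$. A component with two punctures would contain an arc joining them.
In both cases the curve or arc would be disjoint from $Z$ and have odd
intersection with some cycle in $S$. This is impossible, because $Z$ carries
$H_1(S;\Z/2)$.
\end{proof}

\subsection{Comparing the frames}

The next statement controls at once the choices made above, a small change of
the marking and a small change of time.

\begin{proposition}\label{compare}
For all $M$ and $N$ there is a constant $D$ with the following property. Let
$\mu=(\Sigma,\Omega)$ and $\mu'=(\Sigma',\Omega')$ be markings such that $\Sigma$
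and $\Sigma'$ are compatible and $\Sigma\cup\Sigma'\cup\Omega\cup\Omega'$ has
complexity at most $N$. Let $t\leq t'$, and assume that no element of
$E(\mu)\cup E(\mu')$ lies strictly between $t$ and $t'$. If $Z$ is an $M$-frame of
$\mu$ at time $t$ and $Z'$ is an $M$-frame of $\mu'$ at time $t'$, then
\[ d(\pi(Z),\pi(Z'))\leq D. \]
\end{proposition}
\begin{proof}
Put $\Delta=\Sigma\cup\Sigma'$ and $\Lambda=\Omega\cup\Omega'$. After changing
each of $Z$ and $Z'$ by an isotopy, we may assume that both are constructed with
the same rectangles, chosen for $\Delta$ and $\Lambda$. By Lemma \ref{natural},
the cut systems used for $Z$ and $Z'$ satisfy $C\subset\Delta_t$ and
$C'\subset\Delta_{t'}$. We count the crossings between the at most $2M$
elementary arcs which make up the two frames. Below, $\beta$ denotes the interior
of an arc of type II or III of $Z$, and $\beta'$ the interior of such an arc of
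$Z'$.

\begin{enumerate}
\item {\em The arc $\beta$ meets each component of $\Delta_t$, and the arc
$\beta'$ meets each component of $\Delta_{t'}$, at most $N+2$ times.}

The arc $\beta$ is disjoint from $C$, and so is every component of $\Delta_t$
which is not in $C$. By Lemma \ref{sheet} we can count intersections on one pair
of lifts. Property (B) gives the bound for type II, and Proposition \ref{key}
gives it for type III. The argument for $\beta'$ is the same.

\item {\em Each of $\beta$ and $\beta'$ meets each curve of $C$ and of $C'$ at most
$2N+6$ times.}

If $\Delta_t=\Delta_{t'}$ this follows from the first step. Otherwise
$\Delta_{t'}$ results from $\Delta_t$ by a single surgery at time $t'$, which
replaces $c$ by $c'$ and $c''$. Only these three curves need attention.

The curve $c$ lies in the union of $c'$, $c''$ and the two vertical sides of the
box. These sides miss $\Lambda$ and meet $X$ once each. So $\beta'$ meets $c$ at
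most $2(N+2)+2$ times.

The curve $c'$ lies in the union of $c$ and the interior $\eta$ of a horizontal,
and $\eta$ is disjoint from $\Delta_t$, hence from $C$. If $\beta$ has type II it
misses $\eta$. If $\beta$ has type III it is disjoint from $X_{t'}$, because
$\alpha(t')$ lies on $\Delta$ and so not on $\Lambda$. Lemma \ref{sheet} and
Proposition \ref{key}, the latter at time $t'$, then give
$|\beta\cap\eta|\leq N+2$. So $\beta$ meets $c'$ at most $2N+4$ times, and the same
holds for $c''$.

\item {\em The other pairs of arcs.}

Two arcs of type III cross at most $N$ times. Two arcs of type II do not cross.
The interior of an arc of type III can meet $X_{t'}$ only at $\alpha(t')$, so it
crosses an arc of type II at most once. Two arcs of type I do not cross, and they
can branch apart only at the four corners of the box, when there is a surgery.
\end{enumerate}

\noindent
Subdivide the elementary arcs at all their endpoints, at all the crossings and at
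the four corners. Any two of the resulting pieces coincide or have disjoint
interiors, and their number is bounded in terms of $M$ and $N$. Thus $Z\cup Z'$ is
a graph with a bounded number of edges, and Lemma \ref{union} applies.
\end{proof}

\noindent
Fix from now on a marking $\mu_0=(\Sigma^0,\Omega^0)$. We identify the frames at
the two ends of the time interval.

\begin{lemma}\label{ends}
For every $M$ there is a constant $D$ such that the following hold for all
$h\in\HH$.
\begin{enumerate}
\item If $Z$ is an $M$-frame of $h\mu_0$ at time $0$, then $d(\pi(Z),h)\leq D$.
\item If $Z$ is an $M$-frame of $h\mu_0$ at time $r$, then $d(\pi(Z),1)\leq D$.
\end{enumerate}
\end{lemma}
\begin{proof}
At time $0$ the graph $\Theta$ is the union of the geodesics of $h\mu_0$. It is a
frame of bounded size which contains $Z$, so $\pi(Z)$ is at bounded distance from
$k=\pi(\Theta)$ by Lemma \ref{union}. The element $k^{-1}h$ takes the curves of
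$\Omega^0$, up to isotopy, to simple cycles in one of finitely many graphs. Since
$\Omega^0$ fills, only finitely many mapping classes do so. This bounds $d(k,h)$.

At time $r$ the arcs of type II lie in $X$, and those of type III meet $X$ only
at their endpoints. By Lemma \ref{end}, an arc of type I meets each edge of $X$ at
most once. Among the elementary arcs of $Z$, only those of type III can cross one
another, and they do so a bounded number of times. So $Z\cup X$ has a bounded
number of edges, and $\pi(Z)$ is at bounded distance from the fixed element
$\pi(X)$.
\end{proof}

\subsection{The combing of $\HH$ is asynchronously bounded}

\begin{proposition}\label{flow}
There are a constant $K$ and maps $\Phi_t:\HH\to\HH$, for $t\in[0,r]$, with the
following properties.
\begin{enumerate}
\item $\Phi_0(h)=h$, $\Phi_r(h)=1$ and $\Phi_t(1)=1$, for all $h$ and $t$.
\item $d(\Phi_t(h),\Phi_t(h'))\leq K\,d(h,h')$, for all $h$, $h'$ and $t$.
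\item $d(\Phi_t(h),\Phi_{t'}(h))\leq K$ whenever no element of $E(h\mu_0)$ lies
strictly between $t$ and $t'$.
\item $E(h\mu_0)$ has at most $K^{|h|+1}$ elements.
\end{enumerate}
\end{proposition}
\begin{proof}
For each generator $s$, Corollary \ref{chain} provides a sequence of markings
\[ \mu_0=\nu_0^s,\ \nu_1^s,\ \ldots,\ \nu_{l}^s=s\mu_0 \]
in which consecutive cut systems are compatible. One can use $\Omega^0$ as the
filling family in all terms but the last. By repeating terms we take $l\geq 1$
independent of $s$. Let $N$ bound the complexity of the union of two consecutive
markings in these finitely many sequences. Let $M$ be given by Lemma \ref{exist},
and $D$ by Proposition \ref{compare}.

For each $h$ and $t$ choose an $M$-frame $Z_t(h)$ of $h\mu_0$ at time $t$, and put
$\Psi_t(h)=\pi(Z_t(h))$. The markings $h\nu_i^s$ join $h\mu_0$ to $hs\mu_0$, and
consecutive ones still satisfy the hypotheses of Proposition \ref{compare}.
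Choosing an $M$-frame at time $t$ for each intermediate marking, we get
\[ d(\Psi_t(h),\Psi_t(hs))\leq lD. \]
So the maps $\Psi_t$ have property 2. They have property 3 by Proposition
\ref{compare} with $\mu=\mu'=h\mu_0$.

By Lemma \ref{ends}, $\Psi_0(h)$ is at bounded distance from $h$, and $\Psi_r(h)$
is at bounded distance from $1$. Since $E(\mu_0)$ is finite, property 3 shows that
$\Psi_t(1)$ stays bounded. We can therefore change the values of the $\Psi_t$ by a
uniformly bounded amount to obtain maps $\Phi_t$ with property 1. Properties 2 and
3 persist with a larger constant.

Finally, each generator is represented by a bi-Lipschitz homeomorphism of $S$. So
the total length of the geodesics of $h\mu_0$ is at most exponential in $|h|$. The
graph $X$ is a finite union of compact embedded geodesic segments, and there is
$\delta>0$ such that a geodesic arc of length at most $\delta$ crosses each of
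them at most once. This gives property 4, after increasing $K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $r=t_0>t_1>\cdots>t_k=0$ be the elements of $E(h\mu_0)$. Define $\sigma_h$ to be
the path which visits
\[ 1=\Phi_{t_0}(h),\ \Phi_{t_1}(h),\ \ldots,\ \Phi_{t_k}(h)=h \]
in this order, and follows a geodesic of the Cayley graph between consecutive
points. Each geodesic has length at most $K$, so $\sigma_h$ has length at most
$K^{|h|+2}$.

Suppose that $d(h,h')=1$, and let $t$ run through $E(h\mu_0)\cup E(h'\mu_0)$ in
decreasing order. At the stage $t$, place one traveler at the point $\Phi_u(h)$ of
$\sigma_h$, where $u$ is the least element of $E(h\mu_0)$ with $u\geq t$. Place a
second traveler on $\sigma_{h'}$ by the same rule. By property 3 they are within $K$
of $\Phi_t(h)$ and $\Phi_t(h')$ respectively. By property 2 they are therefore
within $3K$ of each other. From one stage to the next, each traveler either rests or
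moves forward along one geodesic of length at most $K$. So their distance never
exceeds $5K$.
\end{proof}

\begin{remark}\label{sharp}
An asynchronously bounded combing with length function $L$ bounds the Dehn function
by a constant multiple of $m(L(m)+1)$ (see \cite{Br}). The Dehn functions of $\HH_g$
and $\HH_{g,1}$ are exponential for $g\geq 3$ (\cite[Theorem 1.1]{HH3}). So these
groups have no asynchronously bounded combing of subexponential length.
\end{remark}

\begin{remark}
Theorem \ref{main} also holds for handlebodies with $b$ spots, that is, discs in
$\partial V$ which are fixed pointwise. The corresponding group is a central
extension by $\Z^b$ of a finite index subgroup of $\HH_{g,n+b}$. Each of the $b$
classes of this extension is pulled back from the Euler class of the mapping class
group with one marked point, which is bounded (\cite{Mor}). A central extension with
bounded class is quasi-isometric to the direct product (\cite{Ge1}). The existence of
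an asynchronously bounded combing of at most exponential length is preserved by
direct products and by quasi-isometries.
\end{remark}

\subsection{Filling loops and spheres}

The passage from an asynchronous combing to linear bounds on diameter and filling
length is due to Gersten (\cite{Ge2,Ge3}). In our situation it can be read off
directly from Proposition \ref{flow}.

\begin{proof}[Proof of Corollary \ref{fill}]
Let $1=h_0,h_1,\ldots,h_m=1$ be the vertices of the loop defined by the word, where
$m\geq 1$. Let $0=t_0<\cdots<t_k=r$ be the elements of the union of the sets
$E(h_i\mu_0)$, so that $k\leq (m+1)K^{m+1}$. For $j=0,\ldots,k-1$ we pass from the
sequence $(\Phi_{t_j}(h_i))_i$ to the sequence $(\Phi_{t_{j+1}}(h_i))_i$ by changing
one term at a time. The first and last terms are always equal to $1$, and consecutive
terms are always within $2K$ of each other.

Joining consecutive terms by geodesics, we obtain a succession of words of length at
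most $2Km$, which leads from the given word to the empty word. Each step replaces a
subword of length at most $4K$ by another one of length at most $4K$ with the same
value. There are finitely many such replacements, and we fix a sequence of elementary
moves for each. This gives both bounds.
\end{proof}

\begin{proof}[Proof of Corollary \ref{rips}]
Each $\Phi_t$ is $K$-Lipschitz and fixes $1$, so it induces a simplicial map
$P_R(B_\rho)\to P_{2KR}(B_{K\rho})$. Let $t<t'$ be consecutive elements of the finite
set $\bigcup_{h\in B_\rho}E(h\mu_0)$. For any simplex $\tau$ of $P_R(B_\rho)$, the set
$\Phi_t(\tau)\cup\Phi_{t'}(\tau)$ has diameter at most $KR+K\leq 2KR$. So the maps
induced by $\Phi_t$ and $\Phi_{t'}$ are contiguous, hence homotopic. Now $\Phi_0$
induces the inclusion and $\Phi_r$ is constant. We can take $C=2K$.
\end{proof}

\begin{remark}
We have not shown that the combing has a departure function, nor that its words form a
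regular language. Whether $\HH_g$ is asynchronously automatic for $g\geq 3$ is not
decided here.
\end{remark}

\end{document}
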